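# Vacuum Stability Groups and $p$-brane Multiplets Beyond the Weyl Group

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In this paper, we determine the largest order that the unbroken U duality group can have in any vacuum of toroidally compactified type II string theory, for all $3\le D\le 9$. In $D=6,5,4,3$ the answers are $|W(D_5)|^2$, $2|W(D_5)|^2$, $6|W(E_6)|^2$ and $|W(E_8)|^2$, and none is attained at the standard Weyl-symmetric vacuum. In $D=3$ the maximum occurs at exactly one point of moduli space, and we find the multiplet of shortest half-supersymmetric charges there.

## 1 Introduction

Maximal supergravity in $D=11-n$ dimensions has the global symmetry $G(\mathbb R)=E_{n(+n)}$ [1]. Its arithmetic subgroup $G(\mathbb Z)$ is the U duality group of the string [2]. We take $G$ to be the simply connected Chevalley group, of rank $r$, with Weyl group $W$ and maximal compact subgroup $K$.

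A vacuum is a point of $G(\mathbb R)/K$. Its *stability group* is the finite subgroup of $G(\mathbb Z)$ that fixes it, and this group organises the $p$-branes of equal tension into multiplets. Conversely, every finite subgroup of $G(\mathbb Z)$ fixes some vacuum, by Cartan's fixed point theorem.

Lü, Pope and Stelle [3] identified the stability group of the standard vacuum, where all scalars vanish. Up to sign changes of the charges it is $W$. The resulting multiplets were studied further in [4].

Less is known about the other vacua. Cyclic stability groups were bounded in [5]. Isolated symmetric points were searched for in [6], completely in $D=8,7$ and partially in $D=6$. Bossard and Loty [7] singled out a $W(D_5)\times W(D_5)$ point in $D=6$, which they describe as maximally symmetric. The general upper bound that we know of is Serre's [8], which controls one prime at a time. For $E_8$ it says that the order divides $2^{30}\,3^{13}\,5^5\,7^4\,11^2\,13^2\cdot19\cdot31\approx1.5\times10^{29}$.

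We shall find the exact maximum over all vacua.

**Theorem.** *The largest order of a finite subgroup of $G(\mathbb Z)$ is given by the last column of Table 1. In $D=4$ and $D=3$ this is also the largest order of a finite subgroup of $G(\mathbb Q)$. In $D=3$ there is, up to U duality, exactly one vacuum that attains it.*

| $D$ | $G$ | Weyl group | Standard vacuum, with signs | Maximum |
|---|---|---|---|---|
| 9 | $SL_2$ | 2 | 4 | 6 |
| 8 | $SL_3\times SL_2$ | 12 | 96 | 144 |
| 7 | $SL_5$ | 120 | 1920 | 1920 |
| 6 | $Spin(5,5)$ | 1920 | 61440 | $1920^2=3686400$ |
| 5 | $E_6$ | 51840 | 3317760 | $2\cdot1920^2=7372800$ |
| 4 | $E_7$ | 2903040 | 371589120 | $6\cdot51840^2=16124313600$ |
| 3 | $E_8$ | 696729600 | 178362777600 | $696729600^2\approx4.85\times10^{17}$ |

*Table 1: Orders of vacuum stability groups*

Several of our tools are borrowed. The constructions start from the familiar enhanced symmetry points of Narain lattices [9]. The group $2^2.O_8^+(2)$ appears in Gross's integral models of compact groups, and rigidity of invariant lattices is a theme of Gross and Nebe [10]. The upper bounds combine the Galois method of Minkowski and Serre [8] with the reduction to primitive groups used by Collins [11]. Through [11] they depend on the classification of finite simple groups. Names and characters of finite groups follow the Atlas [12].

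In section 2 we review the standard vacuum and the classical cases $D\ge7$. In section 3 we construct the groups for $3\le D\le6$, and in section 4 we prove that there are no larger ones. Section 5 deals with $p$-brane multiplets, and section 6 contains our conclusions.

## 2 The standard vacuum, and $D\ge7$

The results of this section are known. Let $\Lambda$ be the Chevalley lattice in the Lie algebra, and normalise the invariant form $\kappa$ so that coroots have norm 2.

The standard vacuum defines a positive form on $\Lambda$. In this form the root vectors $e_\alpha$ are orthonormal, and their orthogonal complement is the even coroot lattice. The only unit vectors are therefore $\pm e_\alpha$, and so the stability group preserves the Cartan subalgebra. It is thus the group of integral points of the normaliser of the split torus. This is the extended Weyl group of Tits [13], of order $2^r|W|$.

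The largest finite subgroups of $SL_2(\mathbb Z)$, $SL_3(\mathbb Z)$ and $SL_5(\mathbb Z)$ have orders 6, 24 and 1920 [14]. This gives the first three rows of Table 1.

## 3 Symmetric vacua in $3\le D\le6$

### 3.1 $D=6$

Let $L$ be a root lattice of rank $d$. Then

$$II_{d,d}=\{(x,y)\in L^*\times L^*:\ x-y\in L\},\qquad (x,y)^2=x^2-y^2, \tag{3.1}$$

is even and unimodular. A pair $(a,b)\in SO(d)\times SO(d)$ preserves it precisely when $a$ and $b$ preserve $L$ and act in the same way on $L^*/L$.

Every automorphism of $II_{d,d}$ in the identity component $SO_0(d,d)$ has two lifts to $Spin(d,d;\mathbb Z)$. This is because its spinor norm is a unit of $\mathbb Z$, and is positive. Let $\Sigma(L)$ be the group of all lifts of the pairs $(a,b)$.

For $L=D_5$ and $E_6$ the rotation groups have orders 1920 and 51840, and each acts on $L^*/L$ through a group of order 2. Hence

$$|\Sigma(D_5)|=1920^2,\qquad |\Sigma(E_6)|=51840^2 . \tag{3.2}$$

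The first of these is the required group in $D=6$. It fixes the point considered in [7].

### 3.2 $D=5,4$

Deleting the simple root $\alpha_1$ (in Bourbaki's numbering) from $E_6$ or $E_7$ leaves a subgroup $Spin(d,d)$, with $d=5$ or 6. The involution $t=\alpha_1^\vee(-1)\in G(\mathbb Z)$ reverses the root vector of one spinor node of $D_d$, and fixes its other simple root vectors. It therefore acts on $Spin(d,d)$ as conjugation by $\eta=\mathrm{diag}(1_d,-1_d)$, written in a suitable null basis of $II_{d,d}$.

The map $\eta$ reverses the sign of the quadratic form, and so does $\sigma:(x,y)\mapsto(y,x)$. Root reflections acting on $x$ alone or on $y$ alone preserve (3.1), and their products reach all four components of $O(d,d)$. After composing $\sigma$ with such a product, we may assume that $\eta\sigma\in SO_0(d,d)$.

Let $h$ be an integral lift of $\eta\sigma$. Then $u=th$ acts on $Spin(d,d)$ as conjugation by $\sigma$, and so it normalises $\Sigma(L)$. Its square $(tht^{-1})h$ is a lift of $\sigma^2$, and lies in $\Sigma(L)$. The element $u$ itself does not, since it exchanges the two $SO(d)$ factors. Thus $\Sigma(D_5)$ and $u$ generate a subgroup of $E_6(\mathbb Z)$ of order $2\cdot1920^2$.

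In $E_7$, the group $Spin(6,6)$ commutes with the S duality group $SL_2$, and meets it in the centre of $SL_2$. With $\mathbb Z_6\subset SL_2(\mathbb Z)$ we obtain a group $\Sigma(E_6)\cdot\mathbb Z_6$ of order $3\cdot51840^2$.

The element $t$ acts on $SL_2$ as conjugation by $\mathrm{diag}(1,-1)$. Choose $g\in SL_2(\mathbb Z)$ so that $\mathrm{diag}(1,-1)\,g$ is a reflection normalising $\mathbb Z_6$. As before, $thg$ normalises $\Sigma(E_6)\cdot\mathbb Z_6$, lies outside it, and has its square inside it. This gives a subgroup of $E_7(\mathbb Z)$ of order $6\cdot51840^2$.

### 3.3 $D=3$

Write $L_8$ for the $E_8$ lattice, $W_8$ for its Weyl group and $W_8^+$ for the rotation subgroup. The preimage of $W_8^+$ in $Spin(8)$ is $2^2.O_8^+(2)$. By triality it acts as a copy of $W_8^+$ in each of $8_v$, $8_s$ and $8_c$ [10, 12].

Let $\Gamma_0\subset E_8(\mathbb Z)$ be the image of $\Sigma(L_8)$ under $Spin(8,8)\to E_8$. It lies in the compact group $Y=(Spin(8)\times Spin(8))/\mathbb Z_2^2$, and it contains the centre $Z\simeq\mathbb Z_2^2$ of $Y$. The four eigenspaces of $Z$ are displayed by

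$$248=\big[(28,1)+(1,28)\big]+(8_v,8_v)+(8_s,8_s)+(8_c,8_c). \tag{3.3}$$

Choose $K=Spin(16)/\mathbb Z_2$ to contain $Y$. Under $K\to SO(16)/\pm1$, the group $\Gamma_0$ is the full preimage of $(W_8^+\times W_8^+)/\pm1$. It is therefore normal in

$$\Gamma_*=\text{the preimage in }K\text{ of }\big[(W_8\wr S_2)\cap SO(16)\big]/\pm1,\qquad|\Gamma_*|=|W_8|^2 . \tag{3.4}$$

We must show that $\Gamma_*$ is integral. We shall prove that *$\Lambda$ is the only $\Gamma_0$-invariant lattice of the form $\Lambda'=g\Lambda$ with $g\in G(\mathbb R)$.* Applied to $g\in\Gamma_*$, this gives $g\Lambda=\Lambda$, and hence $\Gamma_*\subset E_8(\mathbb Z)$.

To see this, reduce $\Lambda'$ modulo 2. We obtain a map $\Gamma_0\to E_8(\mathbb F_2)$ whose kernel is a 2-group. If $Z$ had non-trivial image, the image of $\Gamma_0$ would have a non-trivial normal 2-subgroup. It would then lie in a proper parabolic subgroup, by the Borel–Tits theorem [15].

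Now $5^4$ divides $|\Gamma_0|$. The odd part of the order of a parabolic subgroup is $\prod(2^{e}-1)$, taken over the invariant degrees $e$ of its Levi factor. For a proper Levi factor of $E_8$, at most three degrees are divisible by 4 and none is divisible by 20. So $5^4$ does not divide this order. It follows that $Z$ acts trivially modulo 2.

The projectors $\frac12(1\pm z)$, for $z\in Z$, therefore preserve $\Lambda'$, and

$$\Lambda'=\Lambda_0\oplus\Lambda_v\oplus\Lambda_s\oplus\Lambda_c \tag{3.5}$$

in accordance with (3.3). The form $\kappa$ is unimodular on $\Lambda'$, and hence on each summand.

The group $W_8^+$ is absolutely irreducible on $L_8/pL_8$ for every prime $p$. For $p=2$ this is the natural module of $O_8^+(2)$, and for odd $p$ the subgroup $2^{1+6}_+$ is already absolutely irreducible. So every $\Gamma_0$-invariant lattice in one of the three 64-dimensional spaces is a real multiple of $L_8\otimes L_8$. Unimodularity fixes the multiple, and so $\Lambda_v,\Lambda_s,\Lambda_c$ are determined.

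Finally, these three lattices and their brackets span an ideal of $\Lambda'$ that is non-zero modulo every prime. The Lie algebra $E_8$ is simple in every characteristic, so this ideal is all of $\Lambda'$. Thus $\Lambda'$ is unique, and it must be $\Lambda$.

## 4 Upper bounds in $3\le D\le6$

### 4.1 Reduction to primitive groups

Let $\Gamma\subset G(\mathbb Q)$ be finite, with $D\le5$, and conjugate it into $K$.

In $D=5$ and 4 we have $K=USp(8)/\pm1$ and $SU(8)/\pm1$. Let $\tilde\Gamma$ be the preimage of $\Gamma$, acting on $V=\mathbb H^4$ or $\mathbb C^8$. It has order $2|\Gamma|$. In $D=3$, let $\tilde\Gamma\subset SO(16)$ be the preimage of the image of $\Gamma$ in $SO(16)/\pm1$. It acts on $V=\mathbb R^{16}$, and $|\Gamma|\le|\tilde\Gamma|$.

Write $V$ as an orthogonal sum of subspaces $V_i$ permuted by $\tilde\Gamma$, using as many summands as possible. We call these *blocks*, and write $d_i$ for their dimensions over $\mathbb H$, $\mathbb C$ or $\mathbb R$. Let $H_i$ be the group induced on $V_i$ by its stabiliser. By maximality, $H_i$ is irreducible and each of its normal subgroups acts isotypically. In $D=4$ each $H_i$ is *primitive*: it is irreducible over $\mathbb C$ and is not induced from a proper subgroup.

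We use the following published facts about a finite primitive group $H\subset GL(e,\mathbb C)$.

**(a)** One has $[H:Z(H)]\le J(e)$, where $J(e)=(e+1)!$ apart from the following values [11]:

| $e$ | 1 | 2 | 3 | 4, 5 | 6 | 7 | 8 | 9 | 12 |
|---|---|---|---|---|---|---|---|---|---|
| $J(e)$ | 1 | 60 | 360 | 25920 | 6531840 | 1451520 | 348364800 | 4199040 | 448345497600 |

For $e=2$ the quotient is $A_4$, $S_4$ or $A_5$. The corresponding subgroups of $SU(2)$ are $2T$, $2O$ and $2I$, of orders 24, 48 and 120.

**(b)** For $e=4$, either $H=Z(H)\cdot Sp_4(3)$ or $[H:Z(H)]\le11520$. If $H\subset O(4)$, then $|H|=14400$ or $|H|\le7200$. If $H\subset USp(4)=Spin(5)$, then either $|H|\le1440$ or $H$ is conjugate into $F=2^{1+4}.S_5$. Here $F$, of order 3840, is the preimage of the rotation group of the 5-cube [16].

**(c)** For $e=6$, one has $[H:Z(H)]\le21600$ unless the derived group $H'$ is $6.U_4(3)$, $6.L_3(4)$, $U_4(2)$ or $2.J_2$ [17]. The first two representations are complex, the third is orthogonal and the last is symplectic. Thus $|H|\le103680$ if $H\subset O(6)$. If $H\subset USp(6)$, then $H=2.J_2$ or $|H|\le43200$.

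**(d)** For $e=8$, either $H'=W_8^+$, or $H$ normalises an irreducible 2-group of extraspecial type, or $[H:Z(H)]\le60\cdot25920$ [18]. If $H$ is orthogonal or symplectic, the 2-group is $2^{1+6}_\pm$, whose outer automorphism group has order at most 51840. Such an $H$ is therefore $W_8$ or $W_8^+$, which are orthogonal, or else $|H|\le2^7\cdot51840=6635520$.

In $D=5$ and 3, the complex representation underlying a block need not be primitive. Its dimension is $\delta=2d_i$ or $d_i$ respectively. When it is not primitive, $H_i$ has an abelian normal subgroup $C$ with

$$[H_i:C]\le j(\delta):=\max\{J(e)\,k!\ :\ ek\text{ divides }\delta,\ e<\delta\}. \tag{4.1}$$

Explicitly, $j(4)=120$, $j(8)=51840$, and $j(\delta)=\delta!$ for the other $2\le\delta\le16$.

To see this, note that the representation is either irreducible or of the form $U\oplus\bar U$. Write an irreducible constituent as induced from a primitive representation of degree $e<\delta$, so that it is a sum of $k$ permuted subspaces. Let $N_0$ be the kernel of this permutation action. Since $N_0$ is isotypic on $V_i$, its complex constituents are all isomorphic or conjugate, and so each is faithful. The elements of $N_0$ that act as scalars on one of the $k$ subspaces are therefore central in $N_0$. Hence $C=Z(N_0)$ satisfies (4.1).

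The group $C$ also acts isotypically. If $V_i$ has even real dimension, $C$ thus lies in the circle generated by a complex structure on $V_i$. We then call the block *circular*, and put $C_i=C$. We call all other blocks in $D=5,3$ *rigid*, and put $C_i=1$. A rigid block is either primitive, or has odd dimension and $|H_i|\le2j(d_i)\le2J(d_i)$. In $D=4$ we put $C_i=Z(H_i)$. We make these choices compatibly along each orbit of blocks.

Let $N\subset\tilde\Gamma$ be the subgroup preserving every block. Let $\tilde A=N\cap\prod C_i$, and let $A\subset\Gamma$ consist of the elements represented in $\tilde A$. Then

$$[\Gamma:A]\le[\tilde\Gamma:\tilde A]=\frac{[\tilde\Gamma:N]}{\iota}\prod_i[H_i:C_i], \tag{4.2}$$

where $\iota$ is the index of $N/\tilde A$ in $\prod H_i/C_i$. The factor $[\tilde\Gamma:N]$ is at most the product of the factorials of the numbers of blocks of each kind. The group $A$ lies in a maximal torus of $K$, and we bound it next.

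### 4.2 Abelian subgroups

Let $A\subset G(\mathbb Q)$ be a finite subgroup of a maximal torus $T$ of $G(\mathbb C)$. Then for each integer $m$ prime to $|A|$,

$$\text{there is a }w\in W\text{ with }w(a)=a^m\text{ for all }a\in A. \tag{4.3}$$

Indeed, let $g$ conjugate $T$ to the split torus. Let $\phi$ be an automorphism of $\mathbb C$ raising the $|A|$-th roots of unity to the power $m$. Since $\phi(a)=a$, we have $\phi(g)a\phi(g)^{-1}=ga^mg^{-1}$. So the power map is induced by a conjugation in $G(\mathbb C)$, and any conjugation between subsets of $T$ is induced by $W$.

Let $f$ be the determinant of the Cartan matrix of $G$. Suppose that the roots of a subsystem $R_0$, of rank $r-s$ and Cartan determinant $\Delta_0$, are trivial on $A$. Let $t_0$ be the number of components of their common kernel in $T$. We shall show that

$$|A|\le6^s\max\Big(t_0,\ \tfrac16\sqrt{2f\Delta_0}\Big),\qquad t_0\le\sqrt{f\Delta_0}. \tag{4.4}$$

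Let $R\supset R_0$ consist of all roots trivial on $A$, and let its rank be $r-s+q$. Let $S$ be their common kernel in $T$, with identity component $S^\circ$. The number of components of $S$ is the index of the lattice $\mathbb ZR$ in its saturation in the weight lattice. The former has Gram determinant at most $2^q\Delta_0$, and the latter at least $1/f$. So $S$ has at most $\sqrt{2^qf\Delta_0}$ components, and at most $t_0$ if $q=0$. The same estimate applied to $R_0$ bounds $t_0$. It remains to prove that $|A\cap S^\circ|\le6^{s-q}$.

Choose $m\equiv5\pmod 8$ to be a primitive root modulo $\ell^2$ for every odd prime $\ell$ dividing $|A|$. The element $w$ in (4.3) preserves $S^\circ$, and $A\cap S^\circ$ lies in the kernel of $m-w$ on $S^\circ$. This kernel has order $\prod\Phi_k(m)$, where the cyclotomic polynomials $\Phi_k$ have total degree $s-q$.

An odd prime $\ell$ dividing $|A|$ divides $\Phi_k(m)$ only if $k=(\ell-1)\ell^i$, and then only once. The 2-part of $\Phi_k(m)$ is 4 for $k=1$, is 2 for $k=2,4,8,\dots$, and is 1 otherwise. So the factors with $k=1,2,3,4,6$ contribute at most $4,6,1,10,21$ to $|A\cap S^\circ|$. Any other factor has degree $\varphi\ge4$ and $k\le\varphi^2$, and contributes at most $k(k+1)<6^\varphi$. Each factor thus contributes at most 6 to the power of its degree, which proves (4.4).

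We shall also use Serre's result [8] that $|\Gamma|$ is not divisible by $5^3$ in $E_7(\mathbb Q)$, nor by $5^6$ in $E_8(\mathbb Q)$.

### 4.3 $D=6,5$

Let $\Gamma\subset E_6(\mathbb Z)$ have order at least $1920^2$, so that $|\tilde\Gamma|\ge\tau:=7372800$. The $27$ is the traceless antisymmetric square of the $8$ of $USp(8)$, and its character on $\Gamma$ is rational. The $SU(2)$ acting on a single quaternionic line has $27=6\times2+15\times1$, so it is a root subgroup of $E_6(\mathbb C)$.

Integrality enters through one restriction. *The group $\tilde\Gamma$ cannot contain both an element $g$ of order 3 acting on a single quaternionic line, and a quaternion group $Q_8$ acting on a single orthogonal line.*

To see this, note that $g=\alpha^\vee(e^{2\pi i/3})$ for a root $\alpha$, so its centraliser has root system $A_5$. Since $g$ is integral and has odd order, its connected centraliser is reductive over the 2-adic integers [19]. It is therefore quasi-split over $\mathbb Q_2$. The Galois group acts on its roots through the stabiliser $S_6\times S_2$ of $A_5$ in $W(E_6)$, which induces no diagram automorphism. Hence its derived group is the split group $SL_6$ over $\mathbb Q_2$.

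This $SL_6(\mathbb Q_2)$ contains our $Q_8$. The central element of $Q_8$ is $\beta^\vee(-1)$ for a root $\beta$ of $A_5$, so it has a two-dimensional $(-1)$-eigenspace in $\mathbb Q_2^6$. Then $Q_8$ acts faithfully on $\mathbb Q_2^2$. This is impossible, because Hamilton's quaternions do not split over $\mathbb Q_2$.

Next we bound $\tilde A$. Suppose there are $s$ circular blocks. Their circles are generated by orthogonal cocharacters of norms $2d_i$. The logarithms of the elements of $\tilde A$ therefore form a lattice of covolume $\prod\sqrt{2d_i}/|\tilde A|$. For $m>1$ and $w$ as in (4.3), the injective map $m-w$ has norm at most $m+1$, and sends this lattice into the coroot lattice. A positive even lattice of rank $s=1,2,3,4$ has determinant at least $\epsilon_s=2,3,4,4$ [20]. Hence

$$|\tilde A|\le(m+1)^s\Big(\epsilon_s^{-1}\prod_i2d_i\Big)^{1/2}. \tag{4.5}$$

We may always take $m=5$ or 7. For if 35 divided $|A|$, the choice $m\equiv2\pmod{35}$ would give a $w$ whose characteristic polynomial is divisible by $\Phi_3\Phi_4$, and $W(E_6)$ has no such element [21].

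Now multiply (4.5), with $m+1=8$, by $\prod j(2d_i)$ and by the factorials for the circular blocks. We find that circular blocks of total dimension $1,2,3,4$ contribute at most

$$16,\qquad1358,\qquad34756,\qquad4.3\times10^6 \tag{4.6}$$

to $|\tilde\Gamma|$. The maxima come from the partitions $(1)$, $(2)$, $(1,1,1)$ and $(2,2)$. Let $B$ be the product of this contribution with the orders $|H_i|$ and the factorials for the rigid blocks. Then $|\tilde\Gamma|\le B/\iota$.

If the groups $2I$ and $2.J_2$ are absent, (a)–(c) and (4.6) show that blocks of total dimension $1,2,3$ contribute at most

$$48,\qquad2\cdot48^2=4608,\qquad6\cdot48^3=663552. \tag{4.7}$$

In dimension 3, anything other than three rigid lines contributes at most $3840\cdot48=184320$.

We now exclude $H_i=2I$ and $H_i=2.J_2$. Neither group can lie in $N$ acting on its block alone. The $27$ would be $6\times2+15\times1$ or $14+2\times6+1$, and neither character is rational. The intersection of $N/\tilde A$ with $H_i$ is normal in $H_i$. It cannot be all of $H_i$, since commutators would then give such a subgroup of $N$. So it is central, and $\iota\ge60$ or $\iota\ge604800$ respectively.

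- For $2.J_2$ we have $B\le1209600\cdot120<20\tau$, which is too small.
- For one or two blocks with group $2I$, (4.7) gives $B\le18\tau$, which is also too small.
- For $k=3$ or 4 such blocks, $B\le24\cdot120^4=675\tau$. The image of $N$ in $A_5^k$ is a product of diagonal copies of $A_5$. Any remaining block has a soluble group, so a diagonal involving only one block would give a $2I$ acting on that block alone. Thus every diagonal involves at least two blocks, and $\iota\ge60^2$. This excludes the case.

A rigid line therefore has $H_i\subset2O$. If circular blocks occur, (4.6) and (4.7) give $B<\tau$, except for one circular line and three rigid lines. There $B\le1.44\tau$, so all three groups are $2O$ and $\iota=1$. Commutators then give $(2T)^3\subset N$, which violates the integrality restriction.

So all blocks are rigid. The partitions $(4)$ and $(3,1)$ have $B<\tau$, by (d) and (c). For $(2,1,1)$, the group $N\cap(2O\times2O)$ has order at least $\tau/(2\cdot3840)=960$. It has index at most 2, so it contains $2T\times2T$, which is again forbidden.

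For $(1,1,1,1)$ we have $N\subset(2O)^4$ and $|N|=2^a3^b\ge\tau/24=307200$. A Sylow 2-subgroup of $N$ has a subgroup of index at most 16 in a product of four circles. The argument for (4.5), with $m=3$, bounds the order of this subgroup by 512. So $a\le13$, which forces $b=4$ and $a\ge12$.

It follows that $N$ contains an element of order 3 acting on each line alone. Moreover $|N\cap Q_8^4|\ge2^8$, so some element of this intersection has a component of order 4. Its commutators with the elements of order 3 on that line generate a $Q_8$ acting on that line alone. This is forbidden too.

There remains the partition $(2,2)$. If either $|H_i|\le1440$, then $|\tilde\Gamma|\le3840\cdot1440<\tau$. So, by (b), $\tilde\Gamma$ is a subgroup of index at most 4 in $F\wr S_2$. It therefore contains the perfect group $F'\times F'$, which has index 8.

If $x\in F$ lifts a quarter turn, then $(x,1)$ has trace $9\pm8\sqrt2$ on the $27$. So $\tilde\Gamma$ does not contain $F\times F$, and its index is 2 or 4. This proves that $|\Gamma|\le2\cdot1920^2$ in $D=5$.

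If the index is 2, some element exchanges the two blocks. We have

$$27=(5,1)+(1,5)+(4,4)+(1,1),$$

and this element reverses the singlet. Thus a subgroup of $E_6(\mathbb Z)$ of order greater than $1920^2$ fixes no non-zero vector of the $27$. Since $Spin(5,5;\mathbb Z)\subset E_6(\mathbb Z)$ does fix one, the bound $1920^2$ in $D=6$ follows.

### 4.4 $D=4$

Let $\Gamma\subset E_7(\mathbb Q)$ have order at least $6\cdot51840^2=24\cdot25920^2\approx16.1\times10^9$. Suppose there are $k$ blocks, of which $m_d$ have dimension $d$.

In (4.4) we take $R_0=\sum A_{d_i-1}$. Then $s=k-1$, $f=2$, $\Delta_0=\prod d_i$ and $t_0\le\gcd(d_i)$. Combining this with (4.2) gives

$$|\Gamma|\le\max\Big(\gcd(d_i),\ \tfrac13\sqrt{\textstyle\prod d_i}\Big)\,6^{k-1}\prod_dJ(d)^{m_d}\,m_d!\,. \tag{4.8}$$

Of the 22 partitions of 8, nine make the right-hand side exceed $10^9$:

| $8$ | $6,2$ | $4^2$ | $4,2^2$ | $2^4$ | $2^3,1^2$ | $2^2,1^4$ | $2,1^6$ | $1^8$ |
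|---|---|---|---|---|---|---|---|---|
| 2.8 | 4.8 | 32.3 | 13.5 | 135 | 3.4 | 1.4 | 2.1 | 11.3 |

*Table 2: The bound (4.8) in units of $10^9$, rounded up*

Only $2^4$ and $4^2$ survive.

For $2^4$ we have $|A|\le432$. If $q$ of the blocks are icosahedral, the image of $N$ in $A_5^q$ is a power of $A_5$, and Serre's bound allows at most two factors. Hence

$$|\Gamma|\le432\;q!\,(4-q)!\;60^{\min(q,2)}\,24^{4-q}<3.6\times10^9,$$

which is too small.

For $4^2$ we have $|A|\le24$, and so $[\Gamma:A]\ge25920^2$. By (b), both blocks are of type $Sp_4(3)$. The group $N/\tilde A$ has index at most 2 in the perfect group $U_4(2)\times U_4(2)$, and so equals it. Taking commutators, we find $Sp_4(3)\times Sp_4(3)\subset N$. Under this subgroup,

$$56=2\times(6,1)+2\times(1,6)+(4,4)+(\bar4,\bar4). \tag{4.9}$$

The character of the $6$ is rational, and that of the $4$ generates $\mathbb Q(\sqrt{-3})$. The isotypic projectors are defined over the corresponding fields.

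An element of $\tilde A$ is a pair of scalars $(a,b)$ with $(ab)^4=1$. Its traces on the first and third terms of (4.9) show that $a^2+a^{-2}\in\mathbb Q$ and $ab\in\mathbb Q(\sqrt{-3})$. Hence the values of $a^2$ form a cyclic group of order at most 6, and $ab=\pm1$. The pair $(a^2,ab)$ determines $(a,b)$ up to sign, so $|A|\le12$. Therefore $|\Gamma|\le12\cdot2\cdot25920^2$, as claimed.

### 4.5 $D=3$

Let $\Gamma\subset E_8(\mathbb Q)$ have order at least $|W_8|^2=\rho^{16}$, where $\rho=12.746\ldots$. We divide (4.2) by $\rho^{16}$, assigning a factor $\rho^{-d}$ to each block of dimension $d$.

Suppose there are $s\ge1$ circular blocks, and that the rigid blocks have total dimension $2l$. In (4.4) take $R_0=D_l+\sum A_{d_i/2-1}$, with $D_0$ and $D_1$ empty. This gives

$$|A|\le6\prod_{\rm circular}6\sqrt{d_i/2}\,.$$

The prefactor 6 covers both the determinant of $D_l$ and the loss of rank when $l=1$. For every even $d\le16$ we have $6\sqrt{d/2}\,j(d)\rho^{-d}<0.074$. Since $s\le8$, the circular blocks contribute at most $6\,s!\,(0.074)^s<\frac12$.

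A rigid block has $|H_i|\le2J(d)$. By (b) and (c), this improves to 14400 for $d=4$ and to 103680 for $d=6$. There are no rigid blocks with $d=2$. We obtain the following upper bounds $u_d$ for $|H_i|\rho^{-d}$:

| $d$ | 1 | 3 | 4 | 5 | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|---|---|---|---|
| $u_d$ | 0.157 | 0.348 | 0.546 | 0.155 | 0.025 | 0.054 | 1 | 0.05 |

*Table 3: Weights of rigid blocks in $D=3$*

A set of $m$ rigid blocks of dimension $d$ contributes at most $m!\,u_d^m$. For $1\le m\le16/d$ this is less than 1, except when $(d,m)$ is $(8,1)$, $(8,2)$, $(4,4)$, $(1,15)$ or $(1,16)$. The case $(8,1)$ contributes at most 1, and the other blocks then make the product less than 1. Fifteen one-dimensional blocks force a sixteenth. So only the partitions $4^4$, $1^{16}$ and $8^2$ remain, with all blocks rigid.

For $4^4$ the bound is $24\cdot14400^4<2.2\,\rho^{16}$. The blocks must be permuted transitively, since otherwise 24 is replaced by 6. By (b) they then all have $|H_i|=14400$. Now $5^8$ divides $\prod|H_i|$, so Serre's bound gives $\iota\ge125$. This excludes the case.

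For $1^{16}$, the group $\tilde\Gamma$ lies in the rotation group of the 16-cube, of order $2^{15}\,16!<2\rho^{16}$. It must be the whole group, and so it contains a quarter turn. The lifts of a quarter turn have traces $92\pm64\sqrt2$ on the $248$, contradicting rationality.

For $8^2$, if either $|H_i|\le\frac12|W_8|$ then $|\tilde\Gamma|\le\frac12\rho^{16}$. So by (d) both groups are $W_8$, and $\tilde\Gamma\subset(W_8\wr S_2)\cap SO(16)$. Hence $|\Gamma|=|W_8|^2$, and $\Gamma=g\Gamma_*g^{-1}$ for some $g\in G(\mathbb R)$.

If $\Gamma$ is integral, then $g^{-1}\Lambda$ is $\Gamma_0$-invariant, and section 3.3 gives $g\in G(\mathbb Z)$. The tangent space at the vacuum fixed by $K$ is the sum of two of the 64-dimensional spaces in (3.3), and so has no $\Gamma_0$-invariant vector. Hence $\Gamma_*$ fixes no geodesic through this vacuum, and therefore no other vacuum. This completes the proof of the theorem.

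## 5 $p$-brane multiplets

The half-supersymmetric charges are the lattice vectors in the orbit of the highest weight line. Their tensions are proportional to their lengths in the positive form defined by the vacuum [4]. As in [3], we count charges up to sign. At the standard vacuum the shortest ones have norm 1, and there are 10 of them for strings in $D=6$, and 240 for particles in $D=3$.

In $D=6$, the string charges in question are the null vectors of (3.1), and the positive form is $x^2+y^2$. The lattice $D_5^*$ has ten shortest vectors, of norm 1, all in the same class modulo $D_5$. So the shortest charges have norm 2, and they form a multiplet of order 50.

In $D=3$, we shall show that at the most symmetric vacuum *the shortest charges have norm 12, and form a single multiplet of order 30105600.*

Write a charge as $X=X_k+X_p$, with compact and non-compact parts. By (3.5) both parts lie in $\Lambda$, and $X_p$ lies in the sum of two copies of $L_8\otimes L_8$. These are exchanged by the elements of (3.4) that have determinant $-1$ on each block. Since $X$ is $K$-conjugate to a multiple of $e_\alpha$, we have $|X|^2=2|X_p|^2$, and $X_p$ is conjugate to a multiple of a coroot. Moreover $X_p$ determines the root subalgebra $sl_2$ containing $X$, and hence determines $X_k$ up to sign.

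By the arithmetic–geometric mean inequality, a tensor of rank $k$ in $L_8\otimes L_8$ has norm at least $k\,\epsilon_k^{2/k}$. Here $\epsilon_k=2,3,4,4,4,3,2,1$ is the least determinant of a rank-$k$ sublattice of $L_8$ [20]. So if $|X|^2\le12$, then $X_p$ lies in one copy, which we may take to be $\Lambda_v\subset so(8,8)$, and it has rank at most 2.

A rank-one tensor is conjugate to a multiple of $(1,0^7)$, which is not proportional to a root. So $X_p$ has rank 2 and norm 6, and is a similarity between two $A_2$ sublattices. There are $12\cdot1120^2$ such tensors, and hence at most twice as many charges.

All of these charges occur. Take roots $\alpha,\beta$ in the left copy of $L_8$ in (3.1), and $\alpha',\beta'$ in the right copy, with each pair at $120^\circ$. Then

$$X=(\alpha+\alpha')\wedge(\beta+\beta') \tag{5.1}$$

spans a null plane, so it is conjugate to a root vector. It lies in the even sublattice of $\wedge^2II_{8,8}$, which is contained in $\Lambda$, and it has norm 12.

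The group $W_8^+$ is transitive on the 13440 pairs $(\alpha,\beta)$, and each $X$ arises from six choices of the four roots. So the charges (5.1) form one orbit, of size $13440^2/6=24\cdot1120^2=30105600$. The second copy of $L_8\otimes L_8$ doubles this number, and identifying $X$ with $-X$ halves it again.

## 6 Conclusions

We have determined the largest order of a vacuum stability group for every dimension $3\le D\le9$. The standard vacuum attains the maximum only in $D=7$. In $D=3$ it falls short by a factor of 2721600, even when sign changes are counted. The most symmetric vacuum there has no neutral moduli, so it is a stationary point of every smooth U duality invariant function.

Our results concern the bosonic group $G(\mathbb Z)$, without its extensions by parity or fermion number. We have proved uniqueness of the maximising vacuum only in $D=3$. In $D=6,5,4$ we have not counted the $G(\mathbb Z)$-conjugacy classes of the groups of largest order.
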